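\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\cpi}{\mathsf{pi}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Nd}{\mathrm{Nd}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Fits}{\mathrm{Fits}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\defeq}{:\equiv}

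\title{Logical Construction of Inductive-Inductive Types\\
  without Uniqueness of Identity Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every inductive-inductive type, finitary or infinitary, can be constructed in
intensional Martin-L\"of type theory with function extensionality, universes
and W-types. The construction provides the general elimination rule, with
propositional computation rules. It uses neither uniqueness of identity proofs
nor univalence, so it is valid both in homotopy type theory and in extensional
type theory.
\end{abstract}

\section*{Introduction}

An inductive-inductive definition introduces several sorts at once, the later
ones being indexed by the earlier ones, as in
\begin{equation}\label{eq:conty}
\begin{aligned}
 &\Con:\U, \qquad \Ty:\Con\to\U, \qquad \nil:\Con,\\
 &\ext:(\Gamma:\Con)(A:\Ty\,\Gamma)\to\Con,\\
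 &\base:(p:P)(\Gamma:\Con)\to\Ty\,\Gamma,\\
 &\cpi:(\Gamma:\Con)(A:\Ty\,\Gamma)(B:\Ty(\ext\,\Gamma\,A))\to\Ty\,\Gamma .
\end{aligned}
\end{equation}
We show that every such definition can be carried out in intensional type
theory, provided the theory has (1) natural numbers and universes, (2) function
extensionality, (3) W-types. Parameters such as $P$ may be arbitrary types, and
constructors may take infinite families of arguments. In particular homotopy
type theory has all inductive-inductive types, up to propositional computation
rules. We derive this from a criterion: an algebra satisfies the full induction
principle exactly when each of its elements can be read in a unique way as an
application of a constructor, and this reading is well founded.

\medskip

The difficulty appears as soon as one represents the elements by untyped trees.

\begin{example}\label{ex:main}
Consider trees whose nodes are labelled by $\nil$, $\ext$, $\base_p$ or $\cpi$.
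Call $\Gamma$ the context of $\base_p(\Gamma)$ and of $\cpi(\Gamma,A,B)$. The
elements of \eqref{eq:conty} should be the trees that obey three clauses:
\begin{enumerate}
\item\label{cl:read} Each node has one subtree, of the proper sort, for each
  argument of its label.
\item\label{cl:type} At a node $\ext(\Gamma,A)$ the context of $A$ is $\Gamma$.
  At a node $\cpi(\Gamma,A,B)$ the context of $A$ is $\Gamma$ and the context
  of $B$ is $\ext(\Gamma,A)$.
\item\label{cl:wf} The tree is well founded.
\end{enumerate}
If $P$ is a set, clause (\ref{cl:type}) is a property of trees. In general it
is a structure, namely an identification of two subtrees, drawn as a dashed
line in figure \ref{fig:tree}. The two subtrees carry identifications of their
own, which the new one has to respect. That it does so is again a structure,
and so on without end.
\begin{figure}[h]
\[
\xymatrix@R=1.3em@C=2em{
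 & \ext \ar@{-}[dl]\ar@{-}[dr] & \\
 \Gamma \ar@{--}[drr] & & \base_p \ar@{-}[d]\\
 & & \Gamma' }
\]
\caption{Typing as an identification of subtrees}
\label{fig:tree}
\end{figure}
\end{example}

Our plan resembles Santocanale's construction of final coalgebras
\cite{santocanale}. There the constraints on trees are first dropped, which
leaves a function space. The intended trees are then extracted by asking that a
one-step clause hold at every position, and this turns a terminal object of the
unconstrained category into a terminal object of the constrained one. We too
start from a terminal object and extract the non-well-founded trees, leaving
clause (\ref{cl:wf}) to the very end.

Two differences arise because our clauses are types and not truth values.
First, imposing a clause changes the identity types to which the next clause
refers. The function space is therefore a product $\prod_{n}Y_n$ of algebras,
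where the elements of $Y_{n+1}$ record how clauses (\ref{cl:read}) and
(\ref{cl:type}) are met in $Y_n$. Second, we replace morphisms of algebras by
functional relations. The extracted object is then an algebra by a
componentwise formula. Every other choice is made in a contractible type, so no
coherence problem arises. The extraction applies to any algebra, and we use it
twice: on the terminal algebra to obtain the sorts, and on the motives of an
induction to obtain the eliminators.

\medskip

The problem of reducing inductive-inductive types to ordinary inductive types
goes back to Nordvall Forsberg \cite{forsberg}. He gave a reduction in
extensional type theory, with a restricted (``simple'') elimination rule.
Kaposi, Kov\'acs and Lafont \cite{kkl} reduced all finitary signatures, with the
general rule, again in extensional type theory, and left the infinitary case
open. Sestini \cite{sestini} treated a restricted class of infinitary
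signatures. All these works rely on uniqueness of identity proofs, and Hugunin
\cite{hugunin} proved that Nordvall Forsberg's construction cannot do without
it. Hugunin then constructed one particular inductive-inductive type in cubical
type theory, and conjectured that his method extends to all of them. To our
knowledge no general reduction without uniqueness of identity proofs has been
given before. Theorem \ref{thm:main} gives one, without cubical primitives, and
it covers the infinitary case as well.

The idea of repeating a well-formedness construction $\omega$ times and passing
to the limit is Hugunin's. Sequential limits are handled here much as in the
construction of M-types by Ahrens, Capriotti and Spadotti \cite{acs}.
Signatures and displayed algebras are those of Kaposi and Kov\'acs \cite{kk},
and rest on the parametricity translation \cite{bjp}. The use of spans in place
of maps to keep a construction strict is familiar from \cite{shulman}. Our
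criterion extends van den Berg's description of W-types as fixed points without
proper subalgebras \cite{vdberg}. What we add is a one-step clause that makes
sense for every signature, the proof that its limit has unique readings, and
the derivation of the general eliminator from the same limit.

\medskip

Section \ref{sec:prel} states the theorem and fixes the notation. Section
\ref{sec:relations} introduces functional relations and the clause. Section
\ref{sec:char} proves the criterion, under a proviso. Section
\ref{sec:extraction} performs the extraction, which removes the proviso and
yields the required algebra. Section \ref{sec:further} draws some consequences.

\section{Preliminaries}\label{sec:prel}

We shall prove the following result, whose terms are explained in the rest of
this section.

\begin{theorem}\label{thm:main}
Work in intensional Martin-L\"of type theory with function extensionality,
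natural numbers, cumulative universes and W-types. Let $\Lambda$ be an
inductive-inductive signature in a universe $\U$. Then $\Lambda$ has an
inductive algebra with sorts in $\U$. Moreover, an algebra of $\Lambda$ is
inductive if and only if it is readable and well founded.
\end{theorem}

The theorem is a scheme, with one construction for each signature. Inductions
along a signature, a telescope or a term are external, and all other reasoning
is internal. The type theory is that of \cite{hott}, without univalence and
higher inductive types. We write $\equiv$ for judgmental equality and $=$ for
identity types. The following facts, from \cite[Chapters 2--5]{hott}, need only
function extensionality and are used freely.
\begin{itemize}
\item The type $\sum_y(x=y)$ is contractible. Sums and products of contractible
  types, and path types in contractible types, are contractible.
\item Let $A$ be contractible. A family over $A$ that is inhabited at one point
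  is inhabited everywhere. If $\sum_a B(a)$ is contractible, so is each $B(a)$.
\item If $\sum_a B(a)$ is contractible and $B(a_0)$ is inhabited, then
  $(a_0=a)\simeq B(a)$ for all $a$.
\item A map of sums that lies over an equivalence is an equivalence if it is
  one on each fibre.
\end{itemize}

A \emph{signature} $\Lambda$ is a finite list of declarations of \emph{sorts}
and \emph{constructors}, in any order:
\[
 S:(j:J)(i:\Theta)\to\U, \qquad\qquad c:(p:P)(\delta:\Delta)\to S(a,\sigma).
\]
The types $J,P:\U$ and the term $a$ are \emph{external}. This means that they
are expressions of the ambient theory which mention neither the declared
symbols nor variables ranging over sorts. The \emph{telescopes} $\Theta$ and
$\Delta$ may depend on $j$ and $p$ respectively. A telescope is a list
\[
 x_1:\prod_{t:T_1}S_1(a_1,\sigma_1),\quad\ldots,\quad
 x_m:\prod_{t:T_m}S_m(a_m,\sigma_m),
\]
where $T_l:\U$ and $a_l$ are external, $S_l$ is a sort already declared, and
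$\sigma_l$ is an instance of the telescope of $S_l$ in the variables
$x_1,\ldots,x_{l-1}$. Likewise $\sigma$ is an instance of $\Theta$ in the
variables of $\Delta$. An \emph{instance} of a telescope is a well-typed tuple
$(\lambda t.u_1,\ldots,\lambda t.u_m)$ of terms. A \emph{term} is either
$x_l(a')$ or $c'(a',\sigma')$, with $a'$ external, $c'$ a constructor already
declared and $\sigma'$ an instance of its telescope. In checking types,
instances are compared syntactically, up to judgmental equality of their
external parts. A product over $T_l$ may be absent, and the proofs treat this
case like $T_l\equiv1$. The signature is \emph{finitary} if all these products
are absent. Up to currying and moving external arguments to the front, these
are the signatures of \cite{kk} without equations. We usually leave external
arguments unwritten.

An \emph{algebra} $X$ assigns a family of types $S^X$ to each sort and a
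function $c^X$ to each constructor, of the declared types. A telescope $\Delta$
then denotes an iterated sum $\Delta^X$, and an instance $\sigma$ denotes a
function $\sigma^X$. The algebras with sorts in $\U$ form a type of the next
universe. The \emph{terminal} algebra has all its sorts equal to $1$. For $S$
and $c$ as above we put
\[
 \Nd^X_S\defeq\sum_{i:\Theta^X}S^X(i), \qquad\qquad
 k^X_c\,\delta\defeq(\sigma^X\delta,\;c^X\delta):\Nd^X_S ,
\]
and call the elements of $\Nd^X_S$ \emph{nodes}. This type interprets $\Theta$
extended by one variable, so statements about telescopes apply to it. The
\emph{entries} of a tuple $\delta:\Delta^X$ are the nodes
$(\sigma_l^X(\delta,t),\delta_l(t))$, for $l\le m$ and $t:T_l$.

Each algebra $X$ determines a new signature $\Lambda/X$ with the same symbols.
A sort takes a node $b=(i,x)$ of $X$ as a further external argument, and a
constructor takes a tuple $\delta:\Delta^X$. Inside telescopes and instances,
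these arguments are filled in by evaluating in $X$. An algebra $D$ of
$\Lambda/X$ is a \emph{displayed algebra} over $X$. It consists of types and
functions
\[
 S^D(b;\bi)\quad\text{for }\bi:\Theta^D(i),\qquad\quad
 c^D(\delta;\bar\delta):S^D(k_c^X\delta;\,\sigma^D\bar\delta)
 \quad\text{for }\bar\delta:\Delta^D(\delta),
\]
where $\Delta^D(\delta)$ is the type of tuples $\bar\delta$ with
$\bar\delta_l(t):S_l^D\big((\sigma_l^X(\delta,t),\delta_l(t));\,
\sigma_l^D(\bar\delta,t)\big)$. These are the motives and the methods of an
induction over $X$. Evaluating in two algebras $X$ and $Y$ at once, with the
same external arguments, gives a signature $\Lambda/(X,Y)$. Its algebras $R$
are the \emph{relations} from $X$ to $Y$, and consist of
\[
 S^R(b,b';r)\quad\text{for }r:\Theta^R(i,i'),\qquad\quad
 c^R(\delta,\delta';\rho):S^R(k_c^X\delta,k_c^Y\delta';\,\sigma^R\rho).
\]
Since $D$ and $R$ are algebras, the notations $\Nd^D_S(b)$, $k^D_c$,
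$\Nd^R_S(b,b')$, $k^R_c$ are already defined.

\begin{definition}
A \emph{section} of a displayed algebra $D$ over $X$ is an algebra $G$ of
$(\Lambda/X)/D$ whose sorts are graphs of functions:
\[
 S^G\big(b,(\bi,d);r\big)\equiv\big(f_S(b,\bi,r)=d\big),
 \qquad\text{where } f_S(b,\bi,r):S^D(b;\bi).
\]
The algebra $X$ is \emph{inductive} if every displayed algebra over it, in any
universe, has a section.
\end{definition}

This is the general elimination rule. The $f_S$ are the eliminators and the
$c^G$ are the computation rules. For \eqref{eq:conty} a section provides
$f_\Con(\Gamma)$, and provides $f_\Ty(\Gamma,A,\bar\Gamma,r)$ whenever
$r:f_\Con(\Gamma)=\bar\Gamma$. Given also
$s:f_\Ty(\Gamma,A,\bar\Gamma,r)=\bar A$, the rule for $\ext$ is a path
\[
 \beta(r,s):f_\Con(\ext\,\Gamma\,A)=\ext^D(\bar\Gamma,\bar A).
\]
Given further a path
$f_\Ty(\ext\,\Gamma\,A,B,\ext^D(\bar\Gamma,\bar A),\beta(r,s))=\bar B$, the
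rule for $\cpi$ is a path
\[
 f_\Ty(\Gamma,\cpi\,\Gamma\,A\,B,\bar\Gamma,r)=\cpi^D(\bar\Gamma,\bar A,\bar B).
\]
Path induction on the assumed equations gives the rules in their customary
form, with a transport along $\beta$ in the rule for $\cpi$.

Fix a sort $S$ and an external argument $j$. A \emph{shape} is a triple
$\kappa=(c,p,e)$, where $c$ is a constructor with target $S$ and $e:a(p)=j$.
Shapes form a type $K_S(j):\U$. By path induction on $e$, a shape determines
$\Delta^X_\kappa$, $\sigma^X_\kappa$, $\kappa^X$ and
$k^X_\kappa\equiv(\sigma_\kappa^X,\kappa^X)$, which are those of $c$ when $e$
is $\refl$. The same holds for relations. In proving a statement about all
shapes we may assume that $e$ is $\refl$.

\begin{definition}
The type of \emph{parses} of a node $b$ of $X$ is
\[
 \Par(b)\defeq\sum_{\kappa}\;\sum_{\delta:\Delta^X_\kappa}(k^X_\kappa\delta=b).
\]
The algebra $X$ is \emph{readable} if every $\Par(b)$ is contractible, that is,
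if each map $\sum_\kappa\Delta^X_\kappa\to\Nd^X_S$ is an equivalence. A family
of propositions on the nodes of $X$ is \emph{closed} if it holds of
$k_c\delta$ whenever it holds of all entries of $\delta$. The algebra is
\emph{well founded} if every closed family, in any universe, holds of all
nodes.
\end{definition}

We end with three ways of forming algebras componentwise. In each formula the
indices of the given algebras are obtained from the index of the new one by
projecting each of its components.

\begin{lemma}\label{lem:componentwise}
\begin{enumerate}
\item[(a)] If $D$ is displayed over $X$, the sorts
  $\sum_{x:S^X(i)}S^D((i,x);\bi)$ define an algebra $\int\!D$. The projections
  give equivalences $\Delta^{\int\!D}\simeq\sum_{\delta:\Delta^X}\Delta^D(\delta)$.
\item[(b)] If $R_n$ is a relation from $Y_{n+1}$ to $Y_n$ for $n:\N$, the sorts
  \begin{equation}\label{eq:limit}
   \sum_{x:\prod_nS^{Y_n}(i_n)}\;\prod_{n:\N}\;
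   S^{R_n}\big((i_{n+1},x_{n+1}),(i_n,x_n);r_n\big)
  \end{equation}
  define an algebra $L$. The projections give equivalences
  \[
   \Delta^L\simeq\sum_{\delta:\prod_n\Delta^{Y_n}}\prod_n
   \Delta^{R_n}(\delta_{n+1},\delta_n).
  \]
\item[(c)] If $Q$ is a relation from $X$ to $Y$, the sorts
  $\sum_{x:S^X(i)}S^Q((i,x),b';r)$ define a displayed algebra over $Y$.
\end{enumerate}
In each case the projections commute judgmentally with all instances and with
the maps $k_c$.
\end{lemma}
\begin{proof}
We go through the declarations in order. A sort is given by the stated formula.
A constructor projects its arguments, applies the given constructors, and
collects the results. The projections commute with a term $x_l(a')$ by their
definition. They commute with $c'(a',\sigma')$ by the definition of $c'$ and by
induction on $\sigma'$. Only $\beta$-reductions are involved, so these
equalities are judgmental, and they make the next declaration well typed. The
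equivalences follow by induction on the length of $\Delta$, since products
distribute over sums and commute with one another.
\end{proof}

\section{Morphisms as Relations, a Local Clause}\label{sec:relations}

A morphism of algebras preserves constructors only up to paths, and these paths
enter the types of the later constructors. Relations avoid this bookkeeping. We
show here how to build them one declaration at a time and how to recover a
section from them. We then define the clause.

\begin{definition}
A relation $R$ from $X$ to $Y$ is \emph{functional} if, for every sort $S$,
every node $b=(i,x)$ of $X$, and all $i'$ and $r:\Theta^R(i,i')$, the type
$\sum_{x':S^Y(i')}S^R(b,(i',x');r)$ is contractible.
\end{definition}

\begin{lemma}\label{lem:telescope}
If $R$ is functional, then $\sum_{\delta'}\Delta^R(\delta,\delta')$ is
contractible for every telescope $\Delta$ and every $\delta:\Delta^X$.
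Similarly, if $G$ is a section of $D$, then
$\sum_{\bar\delta:\Delta^D(\delta)}\Delta^G(\delta,\bar\delta)$ is contractible.
\end{lemma}
\begin{proof}
We use induction on the length of $\Delta$. Adding a variable forms a sum over
the previous type. Its fibres have the form
$\sum_{x'}\prod_tS^R(\ldots,x'(t);\ldots)$. They are equivalent to
$\prod_t\sum_{x'}S^R(\ldots,x';\ldots)$, and hence contractible. The argument
for $G$ is the same.
\end{proof}

The lemma also applies when $X$ and $R$ are defined only on an initial part of
the signature that contains the symbols of $\Delta$. This lets us extend them.

\begin{lemma}\label{lem:extend}
Let $Y$ be an algebra. Suppose that $X$ and a functional relation $R$ from $X$
to $Y$ are defined on the declarations preceding a constructor $c$. Suppose
given, for all $\delta$, $\delta'$ and $\rho:\Delta^R(\delta,\delta')$, an
element
\[
 g(\delta,\delta',\rho):\sum_{x:S^X(\sigma^X\delta)}
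 S^R\big((\sigma^X\delta,x),\,k^Y_c\delta';\,\sigma^R\rho\big).
\]
Then $X$ and $R$ extend to $c$ in such a way that
$\big(c^X\delta,\,c^R(\delta,\delta';\rho)\big)=g(\delta,\delta',\rho)$ for all
$\delta,\delta',\rho$.
\end{lemma}
\begin{proof}
For fixed $\delta$ the pairs $(\delta',\rho)$ form a contractible type. Let
$c^X\delta$ be the first component of $g$ at its centre. The type
$\sum_w\big((c^X\delta,w)=g(\delta,\delta',\rho)\big)$ is inhabited at the
centre, hence at every $(\delta',\rho)$. Its elements provide $c^R$ and the
equation.
\end{proof}

\begin{lemma}\label{lem:section}
Let $D$ be a displayed algebra over $X$. Suppose that some algebra $N$ of
$\Lambda/X$ has contractible sorts and a functional relation $Q$ to $D$. Then
$D$ has a section.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:componentwise}(c) to $Q$. This gives an algebra $E$ of
$(\Lambda/X)/D$. Each type
\begin{equation}\label{eq:E}
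 \sum_{d}S^E\big(b,(\bi,d);\varepsilon\big)
\end{equation}
is contractible: after exchanging two sums, it is a sum over a sort of $N$ of
types that are contractible because $Q$ is functional. We construct a section
$G$, together with a functional relation $H$ from $G$ to $E$, by going through
the declarations.

Consider a sort $S$, with arguments $b$, $\bi$ and $r:\Theta^G(i,\bi)$. The
pairs $(\varepsilon,h)$ with $h:\Theta^H(r,\varepsilon)$ form a contractible
type, which does not involve $d$. Take its centre, and let $f_S(b,\bi,r)$ be
the first component of the centre of \eqref{eq:E}. This defines $S^G$. We get
equivalences
\[
 u_{\varepsilon,h}:\big(f_S(b,\bi,r)=d\big)\simeq
 S^E\big(b,(\bi,d);\varepsilon\big),
\]
first for the central pair $(\varepsilon,h)$ and therefore for all pairs. Let
$S^H$ relate $w$ to $w'$ by the type $u_{\varepsilon,h}(w)=w'$. This is
functional.

For a constructor $c$, the element $g$ required by Lemma \ref{lem:extend} is a
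preimage under $u$ of a value of $c^E$. It exists because $u$ is an
equivalence.
\end{proof}

We can now impose clauses (\ref{cl:read}) and (\ref{cl:type}) of Example
\ref{ex:main} once. An element of the new algebra is a constructor application
in the old one, together with a witness that it has the right index.

\begin{definition}\label{def:clause}
For an algebra $Y$ we define an algebra $Y^+$ and a functional relation $R$
from $Y^+$ to $Y$, going through the declarations in order.
\begin{itemize}
\item For a sort $S$ and $i^+:\Theta^{Y^+}$, put
  \[
   S^{Y^+}(i^+)\defeq\sum_\kappa\;\sum_{\delta:\Delta^Y_\kappa}
   \Theta^R(i^+,\sigma^Y_\kappa\delta).
  \]
  For $x^+\equiv(\kappa,\delta,r_0)$, put
  \[
   S^R\big((i^+,x^+),(i,x);r\big)\defeq
   \big((\sigma^Y_\kappa\delta,\;r_0,\;\kappa^Y\delta)=(i,r,x)\big),
  \]
  an identity type of $\sum_i\Theta^R(i^+,i)\times S^Y(i)$.
\item For a constructor $c$ with external argument $p$, apply Lemma
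  \ref{lem:extend} to
  \[
   g(\delta^+,\delta,\rho)\defeq
   \big(\,((c,p,\refl),\,\delta,\,\sigma^R\rho),\;\refl\,\big).
  \]
\end{itemize}
\end{definition}

The definition is not circular. The shapes of $S$ involve constructors declared
after $S$, but these are evaluated in $Y$, which is already given. The relation
is functional at $S$ because the sum of $S^R$ over $x$ is equivalent to
$(\sigma^Y_\kappa\delta,r_0)=(i,r)$. This is a path type in
$\sum_i\Theta^R(i^+,i)$, which is contractible by Lemma \ref{lem:telescope}.
The sorts of $Y^+$ and of $R$ lie in the same universe as those of $Y$.

The only property of the clause that we need is that a related node comes with
a preferred parse.

\begin{lemma}\label{lem:parse}
There is a function assigning a parse $\varphi(b^+,b,r):\Par(b)$ to each
$r:\Nd^R_S(b^+,b)$, such that for every shape $\kappa$ and every
$\rho:\Delta^R_\kappa(\delta^+,\delta)$,
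\begin{equation}\label{eq:phi}
 \varphi\big(k^{Y^+}_\kappa\delta^+,\;k^Y_\kappa\delta,\;k^R_\kappa\rho\big)
 =(\kappa,\delta,\refl).
\end{equation}
\end{lemma}
\begin{proof}
Write $b^+$ as $(i^+,(\kappa,\delta,r_0))$, $b$ as $(i,x)$ and $r$ as
$(r_1,w)$. Then $w$ is a path from
$(\sigma^Y_\kappa\delta,r_0,\kappa^Y\delta)$ to $(i,r_1,x)$. Forgetting the
middle component gives a path $e:k^Y_\kappa\delta=b$, and we let $\varphi$ be
$(\kappa,\delta,e)$.

For \eqref{eq:phi} we may take $\kappa\equiv(c,p,\refl)$. By Lemma
\ref{lem:extend}, the pair $(c^{Y^+}\delta^+,c^R(\delta^+,\delta;\rho))$ equals
$g(\delta^+,\delta,\rho)$, over the same indices. On the latter pair $\varphi$
computes to $(\kappa,\delta,\refl)$.
\end{proof}

\section{A Characterization of Inductive Algebras}\label{sec:char}

Suppose that $X$ is inductive. A closed family $\Phi$ defines a displayed
algebra with $S^D(b;\bi)\defeq\Phi(b)$. Take a section. By Lemma
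\ref{lem:telescope} the arguments $(\bi,r)$ of $f_S$ can always be supplied, so
$\Phi$ holds of every node.

Next consider the displayed algebra given by
\[
 S^D(b;\bi)\defeq\Par(b),\qquad\qquad
 c^D(\delta;\bar\delta)\defeq((c,p,\refl),\delta,\refl),
\]
and take a section. The pairs $(\bi,r)$ form a contractible type, so all the
values $f_S(b,\bi,r)$ are equal to one parse $\psi(b)$. The computation rules
give $\psi(k_\kappa\delta)=(\kappa,\delta,\refl)$. By path induction on $e$, it
follows that $\psi(b)$ equals every parse $(\kappa,\delta,e)$ of $b$. We record
the conclusion.

\begin{proposition}\label{prop:necessary}
An inductive algebra is readable and well founded.
\end{proposition}

The converse rests on the next observation.

\begin{lemma}\label{lem:rigid}
Let $X$ be readable and well founded, and let $N$ be a readable algebra of
$\Lambda/X$. Then all sorts of $N$ are contractible.
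\end{lemma}
\begin{proof}
In the signature $\Lambda/X$, the type of shapes over a node $b$ is equivalent
to $\Par(b)$, and so it is contractible. Readability of $N$ therefore says that
each map
\begin{equation}\label{eq:kN}
 k^N_c:\Delta^N(\delta)\longrightarrow\Nd^N_S(k^X_c\delta)
\end{equation}
is an equivalence. Call a node $b$ of $X$ \emph{good} if $\Nd^N_S(b)$ is
contractible. This is a proposition. Call a tuple good if all its entries are.
We prove, by induction along the signature:
\begin{enumerate}
\item[(i)] if $\Delta$ is the telescope of a declaration and
  $\delta:\Delta^X$ is good, then $\Delta^N(\delta)$ is contractible;
\item[(ii)] if the declaration is that of a constructor $c$ and $\delta$ is
  good, then $k^X_c\delta$ is good.
\end{enumerate}

Assume both statements for the earlier declarations. Then any instance $\tau$
built from earlier constructors sends a good tuple $\delta$ to a good tuple.
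Indeed, an entry of $\tau^X\delta$ is the value of a term. If the term is a
variable, the entry is an entry of $\delta$. If the term is $c'(a',\tau')$, the
entry is $k^X_{c'}(\tau'^X\delta)$, which is good by (ii) and induction on
terms.

For (i) we argue by induction on the length of $\Delta$. Let its last variable
be $x:\prod_tS'(\tau)$, where $S'$ has telescope $\Theta'$, and write $\delta$
as $(\delta_0,x)$. By the induction on length, the displayed tuples over
$\delta_0$ form a contractible type. Fix $t$, and put
$i\defeq\tau^X(\delta_0,t)$ and $b\defeq(i,x(t))$. The tuple $i$ is good by the
previous paragraph, so $\Theta'^N(i)$ is contractible by (i) for $S'$. The node
$b$ is an entry of $\delta$, so the sum
\[
 \Nd^N_{S'}(b)\equiv\sum_{\bi:\Theta'^N(i)}S'^N(b;\bi)
\]
is contractible too. Hence every $S'^N(b;\bi)$ is contractible. Taking the
product over $t$, and then the sum over the displayed tuples over $\delta_0$,
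gives (i). Statement (ii) follows from (i) and \eqref{eq:kN}.

By (ii) goodness is a closed family, so every node is good. For any node
$b=(i,x)$, both $\Theta^N(i)$ and $\Nd^N_S(b)$ are then contractible, the first
by (i). Therefore each $S^N(b;\bi)$ is contractible.
\end{proof}

A \emph{cover} of an algebra $Y$ is a readable algebra with a functional
relation to $Y$.

\begin{corollary}\label{cor:sufficient}
If every algebra of every signature has a cover, then every readable and well
founded algebra is inductive.
\end{corollary}
\begin{proof}
Let $X$ be readable and well founded, and let $D$ be displayed over $X$. Regard
$\Lambda/X$ as a signature in a universe that contains the sorts of $X$ and of
$D$, and let $N$ be a cover of $D$. The sorts of $N$ are contractible by Lemma
\ref{lem:rigid}, so Lemma \ref{lem:section} gives a section of $D$.
\end{proof}

The next section shows that covers always exist.

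\section{The Extraction}\label{sec:extraction}

Let $Y$ be any algebra. By recursion into the type of algebras, define
\[
 Y_0\defeq Y^+,\qquad\qquad Y_{n+1}\defeq(Y_n)^+ .
\]
Let $R_n$ be the relation from $Y_{n+1}$ to $Y_n$ given by Definition
\ref{def:clause}, and let $L$ be the algebra defined by \eqref{eq:limit}. Its
elements are the functions on $\N$ that satisfy the clause at every $n$. When
$Y$ is terminal, one may think of an element of $Y_n$ as a tree cut off at
depth $n+1$, with the typing witnesses that are visible at that depth.

\begin{proposition}\label{prop:readable}
The algebra $L$ is readable.
\end{proposition}
\begin{proof}
Fix a node of $L$. By Lemma \ref{lem:componentwise}(b) it amounts to nodes
$b_n$ of $Y_n$ with witnesses $r_n:\Nd^{R_n}_S(b_{n+1},b_n)$, and $k^L_\kappa$
acts componentwise. For a shape $\kappa$ put
\[
 F_n(\kappa)\defeq\sum_{\delta:\Delta^{Y_n}_\kappa}(k_\kappa\delta=b_n),
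 \qquad\text{so that}\qquad \Par(b_n)\equiv\sum_\kappa F_n(\kappa).
\]
For $z'\equiv(\delta',e'):F_{n+1}(\kappa)$ and $z\equiv(\delta,e):F_n(\kappa)$
put
\[
 C_n(z',z)\defeq\sum_{\rho:\Delta^{R_n}_\kappa(\delta',\delta)}
 \big((e',e)_*\,k^{R_n}_\kappa\rho=r_n\big),
\]
where $(e',e)_*$ is transport in the two arguments of $\Nd^{R_n}_S$. A path
between sequences is a sequence of paths, and transport along it is computed
componentwise. So the type of parses of our node is equivalent to
\begin{equation}\label{eq:parses}
 \sum_\kappa\;\sum_{z:\prod_nF_n(\kappa)}\;\prod_nC_n(z_{n+1},z_n).
\end{equation}

We make two claims about $C_n$. Both hold for arbitrary $b_{n+1}$, $b_n$ and
$r_n$, so we may prove them by path induction.

First, $\sum_zC_n(z',z)$ is contractible. We may assume that $e'$ is $\refl$.
The type is then equivalent to
\[
 \sum_{(\delta,\rho)}\big((k_\kappa\delta,\;k^{R_n}_\kappa\rho)=(b_n,r_n)\big).
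\]
By Lemma \ref{lem:telescope}, the pairs $(\delta,\rho)$ form a contractible
type, and the equation is one in the contractible type
$\sum_b\Nd^{R_n}_S(k_\kappa\delta',b)$. This proves the claim. Consequently
there are functions $g_n:F_{n+1}(\kappa)\to F_n(\kappa)$ with
$C_n(z',z)\simeq(g_nz'=z)$.

Second, let $\varphi_n\defeq\varphi(b_{n+1},b_n,r_n)$ be the parse given by
Lemma \ref{lem:parse}. Then $C_n(z',z)$ implies $\varphi_n=(\kappa,z)$. Indeed,
we may assume that $e'$, $e$ and the equation in $C_n$ are all $\refl$, and
what remains is \eqref{eq:phi}.

Define $h_n:\Par(b_{n+1})\to\Par(b_n)$ by
$h_n(\kappa,z')\defeq(\kappa,g_nz')$. By the second claim, every value of $h_n$
equals $\varphi_n$. Hence the type
\begin{equation}\label{eq:tower}
 \sum_{w:\prod_n\Par(b_n)}\;\prod_n\,(h_nw_{n+1}=w_n)
\end{equation}
is equivalent to $\prod_n\sum_{w}(\varphi_n=w)$, which is contractible.

It remains to compare \eqref{eq:tower} with \eqref{eq:parses}. Write $K$ for
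the type of shapes. Separating the first components exhibits \eqref{eq:tower}
as a sum over
\[
 \sum_{\kappa:\N\to K}\;\prod_n\,(\kappa_{n+1}=\kappa_n).
\]
For any type $K$, evaluation at $0$ is an equivalence from this type to $K$
(see \cite{acs}), and its inverse forms constant sequences. Over the constant
sequence at $\kappa$, the fibre is
$\sum_z\prod_n(g_nz_{n+1}=z_n)$. So \eqref{eq:tower} is equivalent to
\eqref{eq:parses}, and the latter is contractible.
\end{proof}

\begin{corollary}\label{cor:cover}
Every algebra has a cover with sorts in the same universe.
\end{corollary}
\begin{proof}
Let $R$ be the functional relation from $Y_0\equiv Y^+$ to $Y$. For a node $b$
of $L$, with component $b_0$ in $Y_0$, put $S^Q(b,b';r)\defeq S^R(b_0,b';r)$.
Define $c^Q$ from $c^R$ in the same way. The projection from $L$ to $Y_0$
commutes judgmentally with instances and constructors, so $Q$ is a relation
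from $L$ to $Y$. It is functional because $R$ is.
\end{proof}

Corollary \ref{cor:sufficient} thus holds unconditionally. Together with
Proposition \ref{prop:necessary}, it proves the second assertion of Theorem
\ref{thm:main}. For the first assertion, let $M$ be a cover of the terminal
algebra. It is readable, and we still have to impose clause (\ref{cl:wf}).

\begin{lemma}\label{lem:acc}
There is a family $\Acc$ of propositions in $\U$, on the nodes of $M$, such
that:
\begin{enumerate}
\item[(a)] $\Acc(k_c\delta)$ holds if and only if $\Acc$ holds of all entries
  of $\delta$;
\item[(b)] $\Acc$ implies every closed family.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be the type of all nodes of $M$, of all sorts and external arguments.
Let $A$ be the type of pairs $(c,p)$, and put
$\Pos(c,p)\defeq T_1+\cdots+T_m$. Taking the unique parse of a node gives a map
\[
 \out:B\longrightarrow\sum_{a:A}(\Pos(a)\to B).
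\]
It sends $k_c\delta$ to $(c,p)$ together with the entries of $\delta$. Let $W$
be the W-type of $\Pos$. By recursion on $W$ define
\[
 \Fits(\sup(a,f),b)\defeq\sum_{g:\Pos(a)\to B}\big((a,g)=\out\,b\big)
 \times\prod_{v:\Pos(a)}\Fits(fv,gv),
\]
and put $\Acc(b)\defeq\sum_{w:W}\Fits(w,b)$. Contract the pair $(a,g)$ and
distribute the product over the sum. This shows that $\Acc(k_c\delta)$ is
equivalent to the product of the types $\Acc(b')$ over the entries $b'$ of
$\delta$, which gives (a).

Let $\Phi$ be closed. Every node equals some $k_c\delta$, so induction on $w$
shows that $\Fits(w,b)$ implies $\Phi(b)$. This gives (b).

By the equivalence above, the family ``$\Acc(b)$ is a proposition'' is closed.
So $\Acc(b)$ is a proposition whenever it is inhabited, and hence it is a
proposition.
\end{proof}

By (a), the sorts $S^D(b;\bi)\defeq\Acc(b)$ define a displayed algebra $D$ over
$M$. The type $\Delta^D(\delta)$ is the proposition that all entries of
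$\delta$ satisfy $\Acc$. Let $I\defeq\int\!D$.

\begin{proposition}
The algebra $I$ is readable and well founded.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:componentwise}(a), the map
$\sum_\kappa\Delta^I_\kappa\to\Nd^I_S$ lies over the corresponding map for $M$,
which is an equivalence. On fibres it is
$k_c^D:\Delta^D(\delta)\to\Nd^D_S(k_c\delta)$. This is a map between
propositions, and Lemma \ref{lem:acc}(a) provides a map in the opposite
direction. So $I$ is readable.

Let $\Phi$ be a closed family on $I$. For a node $b$ of $M$, let $\Psi(b)$ say
that $\Acc(b)$ holds and that $\Phi$ holds of every node of $I$ lying over $b$.
We check that $\Psi$ is closed. Suppose that it holds of the entries of
$\delta$. Then $\Acc(k_c\delta)$ holds, and $\delta$ is the projection of some
$\tilde\delta:\Delta^I$. The entries of $\tilde\delta$ lie over those of
$\delta$, so they satisfy $\Phi$. Hence $\Phi(k_c\tilde\delta)$ holds. The
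nodes of $I$ over $k_c\delta$ form a proposition, and $k_c\tilde\delta$ is one
of them, so $\Psi(k_c\delta)$ holds.

By Lemma \ref{lem:acc}(b), $\Acc$ implies $\Psi$. Every node of $I$ lies over a
node satisfying $\Acc$, and therefore satisfies $\Phi$.
\end{proof}

The sorts of $I$ lie in $\U$, and $I$ is inductive by Corollaries
\ref{cor:sufficient} and \ref{cor:cover}. This completes the proof of Theorem
\ref{thm:main}.

\section{Further Observations}\label{sec:further}

\subsection{Simple Elimination Suffices}

The simple elimination rule of \cite{forsberg} allows only motives $S^D(b)$
that do not depend on $\bi$. It provides functions $f_S(b):S^D(b)$, and paths
identifying $f_S(k_c\delta)$ with the result of applying $c^D$ to $\delta$ and
to the values of $f$ on its entries. Both displayed algebras used for
Proposition \ref{prop:necessary} are of this kind, and the argument needs only
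these functions and paths. Theorem \ref{thm:main} therefore gives:

\begin{proposition}
An algebra that satisfies the simple elimination rule in every universe, with
propositional computation rules, satisfies the general one.
\end{proposition}

\subsection{When W-Types Are Not Needed}

W-types were used only in Lemma \ref{lem:acc}. There are two cases in which
that lemma holds without them.

Suppose that the signature is finitary, so that the parse of a node has
finitely many entries. Let $H_0(b)$ be false, and let $H_{n+1}(b)$ say that
$H_n$ holds of these entries. Each $H_n(b)$ is a decidable proposition and
implies $H_{n+1}(b)$. Hence
\[
 \Acc(b)\defeq\sum_n\,H_{n+1}(b)\times\neg H_n(b)
\]
is a proposition, and it is inhabited exactly when some $H_n(b)$ is. Property
(a) follows by taking a maximum over the entries, and (b) by induction on $n$.

Suppose instead that propositional resizing holds. Let $\Acc$ be the resized
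intersection of all closed families of propositions in $\U$. It is closed, and
it satisfies (b) by resizing. The family ``$\Acc$ holds of the entries of the
parse of $b$'' is also closed, which gives the other half of (a).

\begin{proposition}
Natural numbers, universes and function extensionality suffice to construct
every finitary inductive-inductive type. With propositional resizing they
suffice to construct every inductive-inductive type.
\end{proposition}

\subsection{Limits of the Construction}

The computation rules we obtain are paths. They become judgmental in
extensional type theory, and we do not claim that they can be made judgmental
in the intensional theory. Universes are used to define the sequence $Y_n$,
even for finitary signatures. Path constructors are not covered: they identify
different constructor applications, so the intended algebra is in general not
readable.

\end{document}
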